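\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tabularx,float,algorithm,algpseudocode}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\setlist{noitemsep}

\title{Tadpoles and the Client-Waiter game\\ in hypergraphs of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{tadpole} in a 3-uniform hypergraph is a linear path followed by a cycle. We show that the existence of a tadpole with a given root can be decided in polynomial time. It follows that the winner of the Client-Waiter game on a hypergraph of rank 3 can be decided in polynomial time. This settles a problem of Gledel, Oijid, Tavenas and Thomass\'e, who had placed the game in $\mathrm{P}^{\mathrm{NP}}$. The proof uses the decomposition into islands of Galliot, Gravier and Sivignon to recover the beginning of a tadpole by a flow computation. The rest is found by an algorithm that joins four terminals by two disjoint linear paths, in whichever pairing is possible.
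\end{abstract}

\section*{Introduction}

The \textit{Client-Waiter} game, introduced by Beck \cite{Bec02} under the name Chooser-Picker, is played on a hypergraph. In each round Waiter offers two free vertices, Client keeps one of them, and the other goes to Waiter. If a single vertex is left at the end, it goes to Client. Client wins if he owns all the vertices of some edge, and Waiter wins otherwise.

Deciding the winner is NP-hard \cite{CMP11}. Gledel, Oijid, Tavenas and Thomass\'e \cite{GOTT25} showed that it is PSPACE-complete on 6-uniform hypergraphs and tractable in rank 2. In rank 3, they proved that the problem is equivalent to detecting a rooted \textit{tadpole}. This places it in $\mathrm{P}^{\mathrm{NP}}$, which to our knowledge is the best upper bound so far, and they left its tractability open. For comparison, the Maker-Breaker game is tractable in rank 3 \cite{GGS22} and PSPACE-complete in rank 4 \cite{Gal25}. Tadpoles already appear in \cite{GGS22}, but the algorithm of that paper only has to find one linear path at a time.

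We prove that tadpoles can be detected in polynomial time, so that the Client-Waiter game is tractable in rank 3. It is observed in \cite{GOTT25} that an algorithm for two disjoint linear paths with prescribed ends would suffice. That problem is NP-complete (Proposition \ref{prop-hard}). However, a tadpole may use any of the three edges at its branching vertex to reach the root, so the pairing of the ends is free. Our algorithm relies on this freedom, which is familiar in graphs from the theorems of Menger and Gallai \cite{Gal61}.

Our starting point is the \textit{archipelago} of Galliot, Gravier and Sivignon \cite{GGS23}. They show that the vertices reachable from a root by linear paths split into islands, and that a path which enters an island uses both vertices of its entry. We use this idea for several paths at once: two disjoint paths cannot enter the same island, so they form a flow between the islands. This lets us compute the part of a tadpole in which intersections of size 2 are an obstacle. What remains is a problem with four terminals. To solve it, we guess a few edges of a solution and recompute the paths between them, in the spirit of the pyramid detection algorithm of \cite{CCLSV05}, and we combine this with dynamic programming.

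Section \ref{sec1} defines the problems. Section \ref{sec2} recalls archipelagos and explains when two linear paths can be joined. The algorithm is given in Section \ref{sec3}. Section \ref{sec4} derives the result on the game and a result on induced paths in graphs. We close with some open questions.

\section{Chains and tadpoles}\label{sec1}

\subsection{Chains}

Hypergraphs are 3-uniform unless the game is being discussed. We write $H-Y$ for the hypergraph obtained by deleting the vertices of $Y$ and the edges that meet $Y$.

\begin{definition}
An \textit{$xy$-chain}, or linear path, is a sequence of edges $(e_1,\ldots,e_n)$, $n\geq 0$, of the form $e_i=\{x_{i-1},o_i,x_i\}$, where the vertices $x=x_0,o_1,x_1,\ldots,o_n,x_n=y$ are distinct. The $x_i$ are its \textit{joints}. We call $x_{i-1}$ the \textit{source} of $e_i$ and $\{o_i,x_i\}$ its \textit{forward pair}. The \textit{distance} between $e_i$ and $e_j$ is $|i-j|$.
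\end{definition}

In set operations, a chain stands for its vertex set. Any two vertices of a chain are joined by a subchain. The reverse of a chain $L$ is denoted by $\overleftarrow{L}$.

\begin{definition}
The \textit{window} $W_L(X)$ of a set $X$ on a chain $L$ is the union of the edges of $L$ at distance at most 3 from an edge that meets $X$.
\end{definition}

Thus, an edge of $L$ with a vertex outside $W_L(X)$ is at distance at least 4 from every edge that meets $X$.

\subsection{Description of the problems}

\begin{definition}
A \textit{$b$-cycle} consists of an edge $\{b,x,y\}$ and an $xb$-chain that avoids $y$. An \textit{$a$-tadpole} consists of an $ab$-chain, called the \textit{tail}, and a $b$-cycle that meets it only in $b$. The vertex $b$ is the \textit{hub}.
\end{definition}

As in \cite{GGS22}, we allow $a=b$, and a cycle may have just two edges.

\medskip
\noindent\begin{tabularx}{\textwidth}{|lX|}
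\hline
\multicolumn{2}{|l|}{\textsc{Tadpole}}\\ \hline
Input: & a 3-uniform hypergraph $H$ and a vertex $a$.\\
Output: & YES if and only if $H$ contains an $a$-tadpole.\\ \hline
\end{tabularx}

\medskip
\noindent\begin{tabularx}{\textwidth}{|lX|}
\hline
\multicolumn{2}{|l|}{$\textsc{ClientWaiter}_3$}\\ \hline
Input: & a hypergraph $H$ of rank 3, i.e.\ with edges of size at most 3.\\
Output: & YES if and only if Client has a winning strategy on $H$.\\ \hline
\end{tabularx}

\section{Archipelagos and traps}\label{sec2}

\subsection{Archipelagos}

The next statement is the case $k=3$ of the main theorem of \cite{GGS23}, together with the edge partition and the characterization of entries given there.

\begin{theorem}[\cite{GGS23}]\label{thm-ggs}
Let $a\in V(H)$ and let $A$ be the set of vertices joined to $a$ by a chain. There is a partition of $A$ into \emph{islands}, in which every island $I$ except the \emph{root island} containing $a$ has a distinguished pair $\eps(I)\subseteq I$, its \emph{entry}, such that:
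\begin{enumerate}[label=\textup{(\arabic*)}]
\item every edge that meets $A$ is inside an island or has the form $\{x\}\cup\eps(I)$ with $x\notin I$;
\item if a pair $X$ meets $A$ and is not an entry, then some chain from $a$ ends in $X$ and contains only one vertex of $X$.
\end{enumerate}
This \emph{archipelago of $a$}, and a chain from $a$ to each vertex of $A$, can be computed in polynomial time.
\end{theorem}

Call an edge $\{x\}\cup\eps(I)$ with $x\notin I$ a \textit{bridge}. A bridge used by a chain is \textit{forward} if $x$ is its source, \textit{backward} if $x$ is its other joint, and \textit{flat} otherwise.

\begin{lemma}\label{lem-oneway}
After a forward or flat bridge, a chain stays in $A$, uses only forward bridges, and never returns to an island it has left. The same holds from the start for a chain that starts in the root island, or that starts in an island whose entry it does not contain.
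\end{lemma}

\begin{proof}
This is the argument of \cite{GGS23}. An edge that meets an island $I$ is inside $I$, contains $\eps(I)$, or is a bridge $\{x\}\cup\eps(I')$ with $x\in I$. The second option is excluded once an earlier edge of the chain contains $\eps(I)$. The statement follows by induction along the chain.
\end{proof}

\subsection{Traps}

The union of two intersecting chains need not contain a chain between their starting points. The only obstacle is a pair of edges with two common vertices.

\begin{definition}
A \textit{trap at $t$} is a tuple $(S,X,u,w)$, where $X$ is a pair, $X\cup\{u\}$ and $X\cup\{w\}$ are distinct edges, and $S$ is a chain from $t$ to a vertex $p\in X$ with $S\cap(X\cup\{u,w\})=\{p\}$.
\end{definition}

A trap at $t$ is simply a $t$-tadpole whose cycle has two edges. By trying all $X,p,u,w$ and applying Theorem \ref{thm-ggs}, we can find in polynomial time all the edges $X\cup\{u\}$ that occur in a trap at $t$. The following lemma is a variant of the union lemmas of \cite{GGS22}.

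\begin{lemma}\label{lem-turn}
Let $L$ be an $xz$-chain and let $M$ be a chain from $y\notin L$ that meets $L$. Let $h$ be the first edge of $M$ that meets $L$, and $e$ the first edge of $L$ that meets $h$.
\begin{itemize}
\item If $e$ and $h$ have different forward pairs, then $M$ up to $h$ and $L$ up to $e$ together contain a $yx$-chain. We say that we \emph{turn from $M$ onto $L$ towards $x$}.
\item Otherwise we say that $M$ \emph{merges} into $L$, and there is a trap at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
The source $w$ of $h$ is not in $L$. If $x\in h$, then $M$ up to $h$ is the required chain. Otherwise $h\cap e$ is contained in the forward pair $X$ of $e$. If $|h\cap e|=1$, the two parts form a chain. If $h\cap e=X$, let $u$ be the source of $e$ and let $S$ be the reverse of the part of $L$ after $e$. Then $(S,X,u,w)$ is a trap at $z$.
\end{proof}

To exclude a merge, it is therefore enough to prolong $L$, avoiding the source of $h$, to a vertex at which there is no trap.

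\begin{corollary}\label{cor-turn}
Let $L$ be a chain with no trap at either end. Any chain that meets $L$ can be turned onto $L$ in both directions. An edge with a vertex outside $L$ shares at most one vertex with each edge of $L$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{lem-turn}. Suppose that $X\cup\{w\}$ is an edge, where $w\notin L$ and $X$ is a pair inside an edge $e$ of $L$. Then $X$ contains a joint, and the part of $L$ that ends at this joint without using $e$ gives a trap at an end of $L$.
\end{proof}

\subsection{Computing chains}

Order the edges arbitrarily, and compare chains lexicographically. The \textit{first} $xy$-chain can be computed edge by edge, since Theorem \ref{thm-ggs} tells us whether a given initial part can be completed.

Our proofs build chains from a given list of chains by \textit{steps}. A step adds to the list one of the following:
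\begin{itemize}
\item a single vertex or a single edge;
\item a subchain of a listed chain, or a concatenation of two listed chains;
\item the first chain between two chosen vertices that avoids a set $U$, where $U$ is a union of listed chains with at most six vertices removed.
\end{itemize}
A chain is \textit{known} if it can be obtained in a number of steps bounded by an absolute constant. For any fixed bound, and an initial list of bounded size, all the outcomes can be enumerated in polynomial time. Every construction below uses a bounded number of steps.

\begin{definition}
Let $M$ be a chain from $x$ that meets a set $U$. Let $f$ be its first edge that meets $U$, and let $y$ be the source of $f$. The \textit{rebuilt chain} $M[U]$ consists of the first $xy$-chain that avoids $U\cup(f\setminus\{y\})$, followed by $f$. If $x\in U$, then $M[U]$ is just the vertex $x$.
\end{definition}

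If $U$ is made of known chains and windows, then $M[U]$ is known even when $M$ is not.

\section{Tadpoles: structure and computation}\label{sec3}

\subsection{Main results}

\begin{theorem}\label{thm-main}
\textsc{Tadpole} is solvable in polynomial time.
\end{theorem}

\begin{corollary}\label{cor-main}
$\textsc{ClientWaiter}_3$ is solvable in polynomial time.
\end{corollary}

The theorem is proved in this section and the corollary in Section \ref{sec4}.

\subsection{The key intermediate result}

An \textit{instance} is a 3-uniform hypergraph $G$ with four distinct \textit{terminals} $t_1,\ldots,t_4$, such that there is no trap at any terminal. A \textit{solution} is a pair of disjoint chains whose ends are the four terminals, in any pairing. We rename the terminals freely.

\begin{theorem}\label{thm-four}
Given an instance, one can find a solution, or decide that there is none, in polynomial time.
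\end{theorem}

Note that if one chain of a solution is known, then one more step makes a whole solution known.

\subsubsection{Reaching an edge that meets both chains}

The first lemma finds a solution, except when some edge touches the solution in three places. In that case it reaches this edge from two terminals.

\begin{lemma}\label{lem-reach}
Suppose that an instance has a solution. Then either some solution is known, or there are a solution and an edge $c$ with the following properties: $c$ has two vertices on one chain of the solution and one vertex on the other, and the parts of the former chain from each of its ends to the first vertex of $c$ are known.
\end{lemma}

\begin{proof}
Choose a solution $(P,Q)$ whose chain $P$ starting at $t_1$ is lexicographically smallest. Say that $P$ ends at $t_2$ and that $Q$ is a $t_3t_4$-chain. A chain from $t_1$ is \textit{better} if it has the smaller edge at the first position where it differs from $P$. No solution contains a better chain.

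A \textit{rung} is a chain from $t_1$ or $t_2$ that meets $Q$ in its last edge only. By Corollary \ref{cor-turn}, a rung can be prolonged along $Q$ to $t_3$ and to $t_4$. Let $\rho$ be a better rung with last edge $g$. We associate to $\rho$ a $t_1t_2$-chain $P'$ avoiding $Q$, its \textit{guide}, and an edge $f$ of $P'$.
\begin{itemize}
\item Suppose that some $t_1t_2$-chain avoids $Q$ and the forward pair of $g$. Follow it from $t_2$ to the first edge $f$ that meets $\rho$, and turn towards $t_1$. There is no merge, since $\rho$ can be prolonged to $t_3$. This defines $P'$, and the edges of $P'$ after $f$ avoid $\rho$.
\item Otherwise, the forward pair of $g$ consists of a vertex of $Q$ and a vertex $s$ that lies on every $t_1t_2$-chain avoiding $Q$. We say that $\rho$ is \textit{pinched at $s$}. We set $P'=P$, and $f$ is the edge of $P$ at the first position where $P$ and $\rho$ differ.
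\end{itemize}
In both cases, the edges of $P'$ before $f$ belong to $\rho$.

\begin{claim}\label{cl-rungs}
Let $\rho_1$ be a known better rung with last edge $g$. Let $\rho_2$ be a known rung from $t_2$, disjoint from $\rho_1$, with last edge $h$. Assume that:
\begin{itemize}
\item the edges of $Q$ that meet $g$ are at distance at least 4 from those that meet $h$;
\item if $\rho_1$ is pinched at $s$ and $|h\cap Q|=2$, then $\rho_2$ avoids $W_P(s)$.
\end{itemize}
Then the conclusion of the lemma holds.
\end{claim}

\begin{proof}[Proof of the claim]
Consider the first and the last edge of $Q$ that meet $g\cup h$. If one meets $g$ and the other meets $h$, then prolonging the rungs to opposite ends of $Q$ gives a solution with a better chain. Hence one of $g,h$, which we call $c$, has two vertices $q_3,q_4$ on $Q$, and the other meets $Q$ between them. We call the rung that ends with $c$ \textit{outer} and the other rung \textit{inner}. Split $Q$ into its part $Q_3$ from $t_3$ to $q_3$, its part $Q_4$ from $t_4$ to $q_4$, and the middle part $Q_0$. For $i=3,4$, let $\Pi_i$ be the $t_1t_2$-chain formed by the two rungs and the part of $Q$ from the inner rung to $q_i$. Both $\Pi_3$ and $\Pi_4$ are better.

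Let $P'$ and $f$ be associated to $\rho_1$, and let $U=\rho_1\cup\rho_2\cup f\cup W_Q(g\cup h)$. We show that no chain from $t_4$ in $G-U$ meets $Q_3\cup Q_0\cup P'$. Suppose that $M$ is such a chain, stopped at the first edge $m$ that meets this set. In each case we find a solution with a better chain.

\textit{Case 1: $m$ meets $Q_3$.} Turn onto $Q_3$ towards $t_3$. There is no merge, since the outer rung prolongs $Q_3$ to a terminal. The resulting $t_4t_3$-chain has at most one vertex in $\Pi_3\cup\Pi_4$, and this vertex is not in $U$. As $\Pi_3\cap\Pi_4\subseteq U$, it avoids $\Pi_3$ or $\Pi_4$.

\textit{Case 2: $m$ meets $Q_0$ but not $Q_3$.} We turn along $Q_0$ and follow the inner rung to its terminal. If $m$ meets some $\Pi_i$, this is possible by Corollary \ref{cor-turn}. Otherwise, $m$ meets $Q$ between two vertices of the last edge of the inner rung. Both directions then lead to that rung, and there cannot be a merge in both. The outer rung and $Q_3$ form the second chain.

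\textit{Case 3: $m$ meets only $P'$.} Turn onto $P'$ towards $t_2$. This gives a chain $M'$ that avoids $Q_3\cup Q_0$ and uses only edges of $P'$ that come after $f$. Let $m'$ be its first edge that meets $\rho_1\cup\rho_2$. It is an edge of $P'$.

The edge $m'$ meets only one rung. Indeed, if it met both, then $\rho_1$ would be pinched at some $s$ and $\rho_2$ would be outer. We would have $s\notin m'$, because $\rho_2$ avoids $W_P(s)$. So $m'$ would join the rungs before their last edges, into a $t_1t_2$-chain avoiding $Q$ and $s$, which is impossible.

Turn from $M'$ onto the rung that it meets, towards its terminal. There is no merge, since that rung can be prolonged to $t_3$. Prolong the other rung to $t_3$. The two chains are disjoint: the first one meets $Q_3\cup Q_0$ only if it uses the last edge of the inner rung, and then the second one consists of the outer rung and $Q_3$. The chain from $t_1$ is better, because $m'$ does not meet the common initial part of $\rho_1$ and $P$.

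\smallskip
We may therefore replace the beginning of $\overleftarrow{Q}$ by $\overleftarrow{Q}[U]$. After this, $(P',Q)$ is still a solution, the rungs and $U$ are unchanged, and $Q_4$ is known. We do the same from $t_3$. The chain formed by $Q_3$, $c$ and $Q_4$ is now known. If $P'$ avoids $c$, then a solution is known. Otherwise $(P',Q)$ and $c$ are as required.
\end{proof}

Consider the first $t_1t_2$-chain of $G$. If it avoids $Q$, then a solution is known. Otherwise its part $\rho_1$ up to the first edge $g$ that meets $Q$ is a known better rung.

Suppose that $\rho_1$ is not pinched. The chain $\overleftarrow{P'}[\rho_1\cup W_Q(g)]$ ends with $f$. If it avoids $Q$, then together with the part of $P'$ before $f$ it forms a known $t_1t_2$-chain avoiding $Q$. If it meets $Q$, then it begins with a rung to which Claim \ref{cl-rungs} applies.

Suppose from now on that $\rho_1$ is pinched at $s$, and let $\alpha$ be the source of $g$. The chain $\overleftarrow{P}$ does not meet $\rho_1$ before its first edge containing $s$, since otherwise we could turn onto $\rho_1$ and avoid $s$. That edge does not contain $\alpha$, by Corollary \ref{cor-turn}. Let
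\[ B=\overleftarrow{P}[\rho_1\cup W_Q(g)\cup W_P(g)]. \]
Thus $B$ stops on reaching $W_P(s)$. If $B$ meets $Q$, then Claim \ref{cl-rungs} applies, so assume that it does not.

The chain $B$ does not meet the part $P_0$ of $P$ from $t_1$ to $s$ before its last edge. Otherwise, turning onto $P_0$ towards $t_1$ would avoid $Q$ and $s$. There would be no merge, because the pair involved would lie outside $W_P(g)$, and reaching it from $t_3$ along $Q$, $g$ and $\overleftarrow{P_0}$ would give a trap. So replacing the beginning of $\overleftarrow{P}$ by $B$ gives a chain $\widehat{P}$ that avoids $Q$. The part of $\widehat{P}$ from $t_2$ to $s$, followed by $g$, is a known rung $\rho_2$. Let
\[ D=P[\rho_2\cup W_Q(g)\cup W_P(g)]. \]
This chain stops on reaching $W_P(g)$. It is either an initial part of $P$ or better.
\begin{itemize}
\item If $D$ is an initial part of $P$, then $\widehat{P}$ is known from both ends up to $g$. If $\alpha\notin\widehat{P}$, then all of $\widehat{P}$ is known. Otherwise $(\widehat{P},Q)$ and $c=g$ are as required.
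\item If $D$ is better and meets $Q$, then it begins with a better rung. Claim \ref{cl-rungs} applies to this rung and $\rho_2$, since $|g\cap Q|=1$.
\item Finally, suppose that $D$ is better and avoids $Q$. Prolong $D$ along $P$ to the first vertex of $g$, and call the result $L$. Turn from $\overleftarrow{P}$ onto $L$ towards $t_1$. In a merge, the common pair would lie in an edge of $D$ that avoids $W_P(g)$, so the merging edge of $P$ would avoid $g$. This is impossible, since $L$ is prolonged to $t_3$ by $g$ and $Q$. We obtain a better $t_1t_2$-chain that avoids $Q$, a contradiction. \qedhere
\end{itemize}
\end{proof}

\subsubsection{Augmenting configurations}

Lemma \ref{lem-reach} may have to be applied many times. We now show that only a bounded amount of information has to be remembered between two applications. The reason is that the edge $c$ can link any two of three terminals, so a way around $c$ for the third one would already give a solution.

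\begin{definition}
A \textit{configuration} consists of four disjoint chains $L_i$ from $t_i$ to some vertex $v_i$, called \textit{legs}, and of a \textit{seal} for each leg that has at least one edge. The seal of $L_i$ is an edge with one vertex $z_i$ on $L_i$ and one vertex on each of two other legs. For each of these three vertices, at least three edges of its leg come after the last edge containing it. For $z_i$, there are exactly three.

The \textit{border} $Z$ is the union of the windows $W_{L_i}(z_i)$, where a leg without edges contributes $\{t_i\}$. The \textit{key} consists of the vertices $v_i$ and $z_i$, the last nine edges of each leg (or all of them if there are fewer), and the total length of the legs.

A configuration is \textit{good} if some solution begins with the leg $L_i$ at each terminal $t_i$, with $v_i$ as a joint, and no chain of $G-Z$ joins a terminal to a vertex of this solution outside the legs.
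\end{definition}

\begin{lemma}\label{lem-key}
A configuration with the same key as a good configuration is good.
\end{lemma}

\begin{proof}
The key determines $Z$ and the edges of the legs that meet $Z$. The remaining edges of each leg form a chain of $G-Z$ from a terminal, so they avoid the vertices of the solution outside the original legs. We can therefore substitute the new legs in the solution.
\end{proof}

\begin{lemma}\label{lem-augment}
Starting from the legs of a good configuration, either a solution is known, or a good configuration of greater total length is known.
\end{lemma}

\begin{proof}
Delete all the vertices of the legs except $v_1,\ldots,v_4$. With these as terminals we get an instance, since a trap at $v_i$ would extend to a trap at $t_i$. Apply Lemma \ref{lem-reach} to it and put the legs back. Throughout the proof, we assume that none of our constructions makes a solution known. We thus have a solution $(P,Q)$ that extends the legs, and an edge $c=\{z,q_3,q_4\}$ with $z\in P$, such that $Q$ is known from $t_3$ to $q_3$ and from $t_4$ to $q_4$. The edge $c$ meets the old legs at most in their ends.

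\paragraph{I) Three legs through $c$.}
Extend $L_3$ and $L_4$ along $Q$ until three edges after the last edge containing $q_3$ and $q_4$ respectively. They are disjoint, since $Q$ is not known. Let $Q_0$ be the part of $Q$ between their new ends $v_3$ and $v_4$.

Consider the first $v_3v_4$-chain that avoids $W_P(z)$ and the other vertices of $L_3\cup L_4$. It meets $P$, since no solution is known. Let $\lambda$ be its part up to the first edge that meets $P$. Name the ends of $P$ so that $\lambda$ meets $P$ between $z$ and $t_2$, and let $\Lambda$ be obtained by turning from $\lambda$ onto $P$ towards $t_2$. Extend $L_1$ along $P$ until three edges after the last edge containing $z$, and let $P_2$ be the rest of $P$. The leg $L_1$ is not known yet.

Let $N$ be the union of the edges of $L_1,L_3,L_4$ from the first one that meets $c$ onwards, and let $F=Q_0\cup\lambda\cup P_2$. For distinct $j,l\in\{1,3,4\}$, the \textit{link} of $t_j$ and $t_l$ is the chain formed by $c$ and the initial parts of $L_j$ and $L_l$.

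\begin{claim}\label{cl-three}
Let $\{i,j,l\}=\{1,3,4\}$, and assume that $\lambda$ avoids the link of $t_j$ and $t_l$. If a chain $M$ from $t_i$ avoids $N\cup L_j\cup L_l$ and meets $F$, then this link is part of a solution.
\end{claim}

\begin{proof}[Proof of the claim]
Stop $M$ at its first edge that meets $F$. If this edge meets $\Lambda$ or $P_2$, turn onto that chain towards $t_2$. Otherwise, turn onto $Q_0$ towards $v_3$, and then turn from the resulting chain onto $\Lambda$ towards $t_2$. There is no merge: the opposite end of each of these chains can be prolonged to $t_j$ or $t_l$ inside $N\cup L_j\cup L_l$, using $c$ if necessary. The resulting $t_it_2$-chain avoids the link.
\end{proof}

Rebuild $P$ from the old end of $L_1$ up to $W_P(z)$, avoiding the other legs and the rest of the old $L_1$. Apply Claim \ref{cl-three} with $i=1$ to the resulting chain from $t_1$, stopped on reaching $W_P(z)$. Since the link of $t_3$ and $t_4$ is known, this chain avoids $F$, and we can substitute it in $P$. Now $L_1$ is known and avoids $\lambda$. All three links are known and avoid $\lambda$. The legs $L_1$ and $L_2$ are disjoint since $P$ is not known, and $c$ is a seal for $L_1,L_3,L_4$.

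\paragraph{II) The fourth leg.}

\begin{claim}\label{cl-four}
Let $\{i,j,l\}=\{1,3,4\}$. Let $h$ be an edge with a vertex $r\in P\setminus L_1$ and one vertex on each of $L_j,L_l$, such that the $t_jt_l$-chain $K$ through $h$ along these legs avoids $N$. Let $M$ be a chain from $t_2$ that avoids $L_1\cup L_3\cup L_4\cup\{r\}$. Suppose that $M$ meets $Q_0$ or the part of $P$ from $z$ to $r$, and that its first such edge avoids $W_P(r)$. Then $K$ is part of a solution.
\end{claim}

\begin{proof}[Proof of the claim]
If that edge meets $Q_0$, turn onto $Q$ by Corollary \ref{cor-turn} and go to $t_i$, through $c$ if $i=1$. Otherwise, consider the chain that goes from $t_i$ to $z$ (through $c$ if $i\neq1$), along $P$ to $r$, and through $h$ to $t_j$. Turn onto it towards $t_i$, again by Corollary \ref{cor-turn}. In both cases we avoid $K$.
\end{proof}

Call an edge \textit{bad} if it avoids $W_P(c)\cup W_Q(c)$, has one vertex on each of two of $L_1,L_3,L_4$, and has its third vertex on $P$ outside the legs. If there is no bad edge, we keep $L_2$ and its seal.

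Otherwise, take a bad edge $h$ whose third vertex $r$ is closest to $z$ along $P$. Rebuild $\overleftarrow{P}$ from $v_2$ up to $W_P(r)$, avoiding the other vertices of the legs. By Claim \ref{cl-four}, the rebuilt part avoids $Q_0$ and the part of $P$ from $z$ to $r$, so we can substitute it in $P$. Extend $L_2$ until three edges after the last edge containing $r$. It is still disjoint from $L_1$ since $P$ is not known, and $h$ is a seal for it.

In both cases, we have a known configuration of greater total length, and no bad edge remains. The vertices of $P\cup Q$ outside the legs belong to $F$. The seal of $L_2$, if there is one, satisfies the hypothesis on $h$ in Claim \ref{cl-four}. For an old seal, this is because its vertices were followed by three edges of the old legs.

\paragraph{III) The new configuration is good.}
Suppose that a chain of $G-Z$ joins a terminal to a vertex of $P\cup Q$ outside the legs. Stop it at the first such vertex, let $m$ be its last edge that meets the legs, and let $\rho$ be its part from $m$ onwards. The edge $m$ has a vertex outside the legs.

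First suppose that $m$ meets two legs. Then $m$ joins two terminals by a known chain that avoids $c$. If one of the two legs is $L_2$, this chain and the link of the other two terminals form a solution. Otherwise, the third vertex of $m$ is not on $P$, because $m$ is not bad. The remaining terminal among $t_1,t_3,t_4$ then reaches $z$ along its leg, using $c$ if necessary, and follows $P$ to $t_2$. Again a solution is known.

Now suppose that $m$ meets only one leg $L_i$. This leg has a seal, as otherwise it would be contained in $Z$. Turn from $\overleftarrow{\rho}$ onto $L_i$ towards $t_i$. There is no merge, since the seal prolongs the part of $L_i$ up to $z_i$ to another terminal inside the legs. The resulting chain from $t_i$ satisfies the hypotheses of Claim \ref{cl-three} if $i\neq2$, and those of Claim \ref{cl-four} with $r=z_2$ if $i=2$. So a solution is known, a contradiction.
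\end{proof}

\subsubsection{Formal algorithm and time complexity}

\begin{algorithm}[H]
\caption{\textsc{Pair\_Terminals}$(G,t_1,t_2,t_3,t_4)$}
\begin{algorithmic}[1]
\State store the configuration whose legs have no edges
\While{some stored configuration has not been processed}
  \State process it: enumerate the solutions and configurations known from its legs
  \State \textbf{if} a solution is found \textbf{then return} it
  \State store each configuration found whose key is not yet that of a stored configuration
\EndWhile
\State \Return ``no solution''
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm-four}]
There are polynomially many keys, and each configuration is processed in polynomial time. Suppose that a solution exists and that none is returned. The initial configuration is good, because its border contains the terminals. Take a stored good configuration of maximum total length. By Lemma \ref{lem-augment}, processing it produces a longer good configuration. The stored configuration with the same key is good by Lemma \ref{lem-key} and is equally long, a contradiction.
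\end{proof}

\subsection{Removing the traps at the hub}

We return to a hypergraph $H$ with a root $a$. We would like to apply Theorem \ref{thm-four} to $a$ and three neighbours of the hub. A trap at $a$ is already a tadpole, so we assume that there is none. However, there may be traps at the hub. We use an archipelago to compute an initial part of the tail whose removal destroys all the traps that matter.

Give the $i$-th edge of $H$ the weight $2^i$, so that distinct sets of edges have distinct weights. A lightest $xy$-chain can be computed by scanning the edges from heaviest to lightest, and deleting each one whose removal leaves an $xy$-chain.

Let $T$ be the lightest $a$-tadpole. Suppose that its hub $b$ differs from $a$, and let $(e_1,\ldots,e_n)$ be its tail, with joints $a=x_0,\ldots,x_n=b$. The cycle has at least three edges, so two edges of $T$ share at most one vertex.

\begin{definition}
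A trap $(S,X,u,w)$ at $b$ is \textit{on $T$} if $X\cup\{u\}$ is an edge of $T$. Its \textit{depth} is the least $i$ such that $e_i$ meets $S\cup X\cup\{u,w\}$. It is \textit{critical} if this edge $e_i$ meets $\{u,w\}$.
\end{definition}

\begin{lemma}\label{lem-critical}
Let $(S,X,u,w)$ be a trap on $T$ of depth $i$ that is not critical. Then $e_i$ has two vertices in $S\cup X$, and there is a critical trap on $T$ of depth $\max(i-1,1)$ whose chain is an initial part of $S$.
\end{lemma}

\begin{proof}
Let $L$ be the $wb$-chain formed by $X\cup\{w\}$ and $\overleftarrow{S}$. If $a\in L$, or if we can turn from the tail onto $L$ towards $w$, then we get an $aw$-chain that ends with $X\cup\{w\}$ and avoids $u$. This gives a trap at $a$. So the tail merges into $L$ at $e_i$. The trap at $b$ given by Lemma \ref{lem-turn} uses the edge $e_i$, and one of its two vertices outside the pair is $x_{i-1}$. It is as required.
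\end{proof}

Let $j$ be the greatest depth of a critical trap on $T$, with $j=0$ if there is none. By Lemma \ref{lem-critical},
\begin{equation}\label{eq-depth}
\text{every trap on $T$ has depth at most $j+1$.}
\end{equation}
In the next two lemmas we assume that $j\geq2$. Choose a critical trap $(S,X,u,w)$ on $T$ of depth $j$ with $S$ as short as possible. Let $Y=\{u,w\}$ and $\sigma=(e_1,\ldots,e_{j-1})$, and consider the archipelago of $a$ in $H-Y$. By Lemma \ref{lem-oneway}, $\sigma$ contains the entry of every island that it visits, apart from the root island.

\begin{lemma}\label{lem-private}
No chain from $b$ in $T-Y$ meets an island visited by $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $L$ is a chain in $T-Y$ from such an island $I_0$ to $b$. It is disjoint from $\sigma$, because $e_j$ meets $Y$. By Lemma \ref{lem-oneway}, it goes through distinct islands $I_0,\ldots,I_m$ by forward bridges. Follow $S$ from $b\in I_m$ for as long as the bridges that it uses are those of $L$, taken backward. Let $I_k$ be the island reached in this way.

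Suppose that the next bridge of $S$ is forward or flat, or does not exist. By Lemma \ref{lem-oneway}, $S$ ends in $I_k$ or in an island whose entry it contains. The pair $X$ is not contained in $S$. It is not the entry of $I_k$ either, since that entry lies in an edge of $T-Y$, whereas $X\cup\{u\}$ is an edge of $T$. So $X$ meets the archipelago and is not an entry. Theorem \ref{thm-ggs}(2) then gives a trap at $a$, a contradiction.

Hence the next bridge of $S$ is backward, and it contains $\eps(I_k)$. We have $k\geq1$ because $S$ avoids $\sigma$. This bridge differs from the one by which $L$ enters $I_k$, and the part of $S$ before it stays in $I_k\cup\ldots\cup I_m$. The two bridges and this part of $S$ thus form a trap on $T$, with a chain shorter than $S$.

This trap avoids $\sigma\cup Y$. So its depth is at least $j$, and it contains at most one vertex of $e_j$. It is not critical, by the choice of $j$ and $S$. By Lemma \ref{lem-critical}, its depth is then at least $j+1$, and it yields a critical trap of depth at least $j$ with a chain shorter than $S$. This is a contradiction.
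\end{proof}

\begin{lemma}\label{lem-flow}
From $H$ and $a$, one can compute in polynomial time a list of chains that contains $\sigma$.
\end{lemma}

\begin{proof}
We recover $\sigma$ after guessing a bounded number of vertices and edges, starting with $Y$. The list is obtained by trying all guesses.

Removing from $T$ the edges that meet $Y\cup\{b\}$, of which there are at most seven, leaves at most four chains. We call them \textit{pieces}. By Lemma \ref{lem-oneway}, the bridges of a piece come in the following order: backward bridges, at most one flat bridge, forward bridges. Call an island \textit{special} if it is the root island, if it meets a removed edge, or if it meets the last backward bridge, the flat bridge or the first forward bridge of a piece. There is a bounded number of special islands, and a bounded number of bridges of $T$ meet them. We guess these bridges and the removed edges, as well as the special islands and the joints of the guessed edges.

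Let $I$ be a non-special island that meets $T$. Read in the suitable direction, a piece enters $I$ by a forward bridge, runs inside $I$, and leaves by another forward bridge. No other part of $T$ meets $I$, since it would also contain $\eps(I)$. Thus $T$ crosses the non-special islands along a bounded number of \textit{strands}, which use disjoint sets of islands. Each strand runs from a guessed bridge that leaves a special island to a guessed bridge that enters one.

Form a digraph on the non-special islands, with an arc from $I$ to $I'$ for each bridge $\{x\}\cup\eps(I')$ with $x\in I$. The cost of this arc is the weight of the bridge, plus that of a lightest chain inside $I$ from $\eps(I)$ to $x$ that contains only one vertex of $\eps(I)$. Add one source for the first bridge of each strand, and one sink for the last bridge of each strand, the arc into a sink being priced in the same way. By a minimum-cost flow computation, find a cheapest system of vertex-disjoint paths from the sources to the sinks, in any pairing.

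Replace the strands of $T$ by the corresponding disjoint chains. In the result, $a$ lies in one edge, $b$ in three, and every other joint in two. So the component of $a$ is an $a$-tadpole. The total weight has not increased, hence the result is $T$ itself. We have therefore computed the strands.

It remains to find the passage of $\sigma$, from a joint $p$ to a joint $y$, through each special island $I$ that it visits. By Lemma \ref{lem-private}, any other edge of $T$ inside $I$ lies on the part of the tail between $u$ and $w$. If there is no such edge, then by minimality of $T$ the passage is the lightest $py$-chain inside $I$ that avoids the other vertices of the guessed edges.

Otherwise, by Lemma \ref{lem-oneway}, these other edges form a single chain, from a joint $y'$ to a joint $y''$. Add an edge $\{y,d,y'\}$ of weight 0, where $d$ is a new vertex, to represent the part of the tail between $y$ and $y'$. Compute the lightest $py''$-chain inside $I\cup\{d\}$ that avoids the vertices of the guessed edges other than $p,y,y',y''$. Any such chain can be substituted in the tail, after expanding the new edge if it is used. By minimality of $T$, the lightest one consists of the two passages and the new edge.
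\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If there is a trap at $a$, answer YES. Otherwise we try polynomially many guesses, and answer YES only if we construct an $a$-tadpole. We must show that some guess succeeds when a lightest $a$-tadpole $T$ exists.

If the tail of $T$ is available, a suitable cycle is found by guessing one of its edges and applying Theorem \ref{thm-ggs}. This covers the case $b=a$. It also covers the case $n\leq j+3$, by Lemma \ref{lem-flow} and by guessing a bounded number of further edges.

Suppose that $n\geq j+4$. In the same way we obtain $(e_1,\ldots,e_{j+2})$. Delete all the vertices of this chain except $x=x_{j+2}$. There is no trap at $x$, since it would extend to a trap at $a$. Next, guess $b$ and delete every edge $X\cup\{u\}$ that occurs in a trap at $b$ in the remaining hypergraph. No edge of $T$ is deleted in this way, since a trap on $T$ would have depth at least $j+2$, contradicting \eqref{eq-depth}. Now there is no trap at $b$.

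Guess the three edges of $T$ at $b$ and their other joints $y_1,y_2,y_3$. Delete all the vertices of these edges except $y_1,y_2,y_3$. A trap at $y_i$ would extend to a trap at $b$, so we have an instance with terminals $x,y_1,y_2,y_3$. What remains of $T$ is a solution, and Theorem \ref{thm-four} finds one. Whatever its pairing, adding $e_1,\ldots,e_{j+2}$ and the three edges at $b$ gives an $a$-tadpole.
\end{proof}

\section{Consequences of the algorithmic result}\label{sec4}

\subsection{Link with the Client-Waiter game}

The reduction of the game to \textsc{Tadpole} is due to Gledel, Oijid, Tavenas and Thomass\'e \cite{GOTT25}. We give a short proof with our definitions. When Client takes $x$ and Waiter takes $y$, the game continues on the hypergraph $H^{+x-y}$ obtained from $H-\{y\}$ by removing $x$ from the vertex set and from the edges. Client clearly wins if there is an edge of size at most 1. We use two standard facts:
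\begin{itemize}
\item if Client wins on a subhypergraph of $H$, then he wins on $H$ (see \cite{GOTT25});
\item if $H$ has an edge of size 2, then offering it is optimal for Waiter \cite[Proposition 9]{CMP09}.
\end{itemize}

Suppose that all the edges of $H$ have size 2 or 3. Let $H^*$ be obtained by adding one new vertex $a$ to all the edges of size 2. Let $H^\circ=H-V_2$, where $V_2$ is the union of the edges of size 2.

\begin{lemma}\label{lem-game}
Waiter wins on $H$ if and only if $H^*$ has no $a$-tadpole and she wins on $H^\circ$.
\end{lemma}

\begin{proof}
If Client wins on $H^\circ$, then he wins on $H$. If $H^*$ has an $a$-tadpole, restrict the game to it. We may assume that Waiter offers an edge of size 2, and Client takes its joint. This leaves an edge of size 1 or a position that corresponds to a smaller tadpole, so Client wins by induction.

For the converse, we use induction on the number of vertices. If there is no edge of size 2, then $H=H^\circ$. Otherwise Waiter offers an edge $\{x,y\}$, and Client takes $x$, say. The edges of size 2 are disjoint, since $H^*$ has no $a$-cycle with two edges. So $H_1=H^{+x-y}$ has no edge of size at most 1, and $H_1^\circ$ is a subhypergraph of $H^\circ$.

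Suppose that $H_1^*$ has an $a$-tadpole. It has one or two edges at $a$. In those that are not edges of $H^*$, replace $a$ by $x$, and if there is such an edge then add $\{a,x,y\}$. This gives an $a$-tadpole of $H^*$, a contradiction. So Waiter wins on $H_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
By Lemma \ref{lem-game} and Theorem \ref{thm-main}, we may assume that $H$ is 3-uniform. If it has no edge, Waiter wins. Otherwise, for a pair $X$, let $H_X$ be $H$ with $X$ as an additional edge. Offering $X$ leads to the same positions in $H$ and in $H_X$, so Waiter wins on $H$ if and only if she wins on some $H_X$.

Call $X$ \textit{safe} if $H_X^*$ has no $a$-tadpole. By Lemma \ref{lem-game}, Waiter wins on $H$ if and only if she wins on $H-X$ for some safe pair $X$. If she wins on $H$, then she also wins on every $H-X$. We can therefore look for a safe pair using Theorem \ref{thm-main}, answer that Client wins if there is none, and otherwise delete any safe pair and repeat.
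\end{proof}

\subsection{Link with disjoint paths problems}

The route suggested in \cite{GOTT25} goes through a harder problem, because an archipelago can encode any digraph.

\begin{proposition}\label{prop-hard}
Deciding whether a 3-uniform hypergraph contains an $s_1t_1$-chain and an $s_2t_2$-chain that are disjoint is NP-complete.
\end{proposition}

\begin{proof}
Membership in NP is clear. The corresponding problem for directed paths is NP-complete \cite{FHW80}, and we may assume there that no arc enters $s_1$ or $s_2$. Add a vertex $v'$ for each vertex $v$, and replace each arc $uv$ by the edge $\{u,v,v'\}$. By induction along a chain from $s_i$, each of its edges $\{u,v,v'\}$ has source $u$. So disjoint chains correspond to disjoint directed paths.
\end{proof}

Two paths in a graph are \textit{mutually induced} if they are disjoint and no edge joins them. Finding two such paths with prescribed ends is NP-complete in graphs of maximum degree 3, by a construction of L\'ev\^eque, Lin, Maffray and Trotignon \cite{LLMT09} (see also \cite{LMP22}). With a free pairing, Theorem \ref{thm-four} gives the following.

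\begin{corollary}
Given a graph of maximum degree 3 and four vertices of degree at most 2, one can decide in polynomial time whether they are the ends of two mutually induced paths, in some pairing.
\end{corollary}

\begin{proof}
Represent each vertex by the set of its incident edges, completed to size 3 with private elements. Two of these sets share at most one element, so the hypergraph they form has no traps. Take as terminals one private element for each of the four vertices. Chains correspond to induced paths, and disjoint chains correspond to mutually induced paths.
\end{proof}

\section*{Conclusion and perspectives}

We have shown that rooted tadpoles can be detected in polynomial time, which settles the complexity of the Client-Waiter game in rank 3. The degree of our polynomial is large, since whole windows are guessed, and we have not tried to optimize it. A structural description of the hypergraphs with no $a$-tadpole might give a practical algorithm.

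Theorem \ref{thm-four} raises two further questions. Does it remain true without the assumption on traps? And does it extend to any fixed even number of terminals? The second question already seems interesting for mutually induced paths in graphs of maximum degree 3.

\end{document}
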